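\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[2-adic valuations]{The 2-adic valuations of coefficients of integer powers of $\prod_{n=0}^{\infty}\left(1-x^{2^{n}}\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x)=\prod_{n\geq0}(1-x^{2^n})$, and let $t_m(n)$ and $b_m(n)$ be the coefficients of $F(x)^m$ and $F(x)^{-m}$. Gawron, Miska and Ulas found the 2-adic valuation of $b_m(n)$ for $m=2^k-1$ and conjectured that it is unbounded for every other $m$. We prove their conjecture for all even $m$, and disprove it for $m=5$ and for infinitely many other odd $m$. We compute the whole sequence $\nu_2(b_m(n))$ for $m=3\cdot2^k-1$, $k\geq10$, and, in terms of certain 2-adic constants, for $\gg X/\log X$ even exponents $m\leq X$.

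We also determine all $m$ for which $\nu_2(t_m(n))=\nu_2\binom{n+m-1}{m-1}$ for every $n$. In consequence, the sequence $t_m$ has no zero term for $\gg X/\log X$ exponents $m\leq X$.
\end{abstract}

\maketitle

\section{Introduction}

Write $s_2(n)$ for the number of ones in the binary expansion of $n\in\N=\{0,1,\ldots\}$, and $\nu=\nu_2$ for the 2-adic valuation. The Prouhet-Thue-Morse sequence $t_n=(-1)^{s_2(n)}$ has the generating function $F(x)=\prod_{n\geq0}(1-x^{2^n})$. For $m\geq1$ put
$$
F(x)^m=\sum_{n=0}^\infty t_m(n)x^n,\qquad F(x)^{-m}=\sum_{n=0}^\infty b_m(n)x^n .
$$
Thus $b_m(n)$ is the number of partitions of $n$ into powers of $2$ available in $m$ colors. The divisibility of $b_1(n)$ by powers of $2$ is the subject of classical papers of Churchhouse \cite{Chu}, R{\o}dseth \cite{Rod} and Gupta \cite{Gup}.

General exponents were considered by Gawron, Miska and Ulas \cite{GMU}. They computed $\nu(b_m(n))$ for $m=2^k-1$ and found that it never exceeds $2$ \cite[Theorem 4.6]{GMU}. They conjectured that it is unbounded for all other $m$ \cite[Conjecture 5.3]{GMU}. Analogues of their theorem for other power series and for odd primes are given in \cite{Ul,UZ}, and the numbers $b_{2^k-1}(n)$ are studied further in \cite{SU}.

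For positive powers, \cite[Theorem 3.3]{GMU} states that
\begin{equation}\label{bin}
\nu(t_m(n))=\nu\binom{n+m-1}{m-1}\quad\text{for all }n\in\N
\end{equation}
if $m=2^k$. The same paper describes $\nu(t_3(n))$, and Shen and Wang \cite{SW} computed $\nu(t_5(n))$ and $\nu(t_9(n))$. Shen \cite{Sh} then proved \eqref{bin} for $m=3\cdot2^k$, $k\geq2$, and found a corrected formula for $m=6$. He also conjectured that the even $m$ satisfying \eqref{bin} are characterized by a condition on blocks of binary ones. These results cover $O(\log X)$ exponents up to $X$. Our aim is to find how far the two theorems of \cite{GMU} extend.

In Section \ref{S2} we express the 2-dissections of powers of $F$ through Chebyshev polynomials and compare them with those of a binomial series. Repeated dissection is the classical tool for binary partitions, see also \cite[Lemma 4.7]{GMU}. Congruences between powers of $F$ and binomial series are used in \cite{GMU,Sh}. The difference here is that we renormalize after each binary digit, so that the comparison survives when the coefficients are divisible by high powers of $2$.

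In Section \ref{S3} we prove that, for $m\geq2$, \eqref{bin} holds \emph{if and only if the binary expansion of $m-1$ ends in a block of ones longer than all its other blocks of ones} (Theorem \ref{thmT}). This solves the classification problem raised by Shen. It also gives $\gg X/\log X$ exponents $m\leq X$ for which $t_m(n)$ never vanishes (Corollary \ref{count}).

Section \ref{S4} deals with $b_m$. We describe all the numbers $\nu(b_m(n))$ for $\gg X/\log X$ even $m\leq X$, including the even powers $m=2^k$, $k\geq 1$ (Theorem \ref{thmB}). We show that \emph{for every even $m$ they take all integer values $\geq\nu(m)+2$} (Corollary \ref{unb}). For odd $m$, however, \cite[Conjecture 5.3]{GMU} is false, already in its first case. By Theorems \ref{five} and \ref{family},
$$
\max_n\nu(b_5(n))=9,\qquad \max_n\nu(b_{3\cdot2^k-1}(n))=10\quad(k\geq10),
$$
and in the second case we find every valuation.

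In Section \ref{S5} we disprove the general part of \cite[Conjecture 5.2]{GMU}, which concerns $t_{2^k+1}(n)$ and was left open in \cite{SW}. We end with the questions that we could not answer.

\section{Dissections of the powers of $F(x)$}\label{S2}

Put
$$
y=\frac{1+x}{1-x},\qquad z=y-1=\frac{2x}{1-x},\qquad P(x)=\frac1{(1-x)F(x)} .
$$
The equation $F(x)=(1-x)F(x^2)$ gives $P(x)=yP(x^2)$, and hence $P\equiv1\pmod2$. For $a,\sigma\in\Z$ let
$$
\Phi_{a,\sigma}(x)=(1-x)^aP(x)^\sigma .
$$
Then $\Phi_{\tau,\tau}=F^{-\tau}$ and $\Phi_{\tau,0}=(1-x)^\tau$. Let $\Z_2$ be the ring of 2-adic integers and $R=\Z_2[y]=\Z_2[z]$. The coefficient of $z^j$ in $g\in\Q_2[z]$ is denoted by $g[j]$.

\subsection{Four operators}

Replacing $x$ by $x^2$ turns $y$ into $Y=(y+y^{-1})/2$. We define linear maps $T,U,V,W:\Q_2[y,y^{-1}]\to\Q_2[y]$ by
\begin{align*}
(Tp)(Y)&=\frac{p(y)+p(1/y)}2,&(Up)(Y)&=\frac{p(y)-p(1/y)}{y-1/y},\\
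(Vp)(Y)&=\frac{p(y)+yp(1/y)}{y+1},&(Wp)(Y)&=\frac{p(y)-yp(1/y)}{y-1}.
\end{align*}
They send the powers of $y$, up to sign, to the Chebyshev polynomials of the four kinds.

\begin{lem}\label{ops}
For $k\in\Z$ and $i,j\in\N$ we have
\begin{align*}
T(y^kz^i)[j]&=2^{j-1}\left(\tbinom{k+j}{2j-i}+\tbinom{k+j-1}{2j-i}\right),&
U(y^kz^i)[j]&=2^{j}\tbinom{k+j}{2j+1-i},\\
W(y^kz^i)[j]&=2^{j}\left(\tbinom{k+j}{2j+1-i}+\tbinom{k+j-1}{2j+1-i}\right),&
V(y^kz^i)[j]&=2^{j}\tbinom{k+j-1}{2j-i}.
\end{align*}
Let $g\in R$ and $X\in\{T,U,V,W\}$. Then $X(y^kg)\in R$, and $X(y^kg)\in\Z_2[2z]$ if $X\neq T$. If $k\equiv k'\pmod{2^v}$ with $v\geq1$, then $X(y^kg)\equiv X(y^{k'}g)\pmod{2^vR}$.
\end{lem}

\begin{proof}
Both $U(y^k)$ and $\sum_j\binom{k+j}{2j+1}(2z)^j$ satisfy $u_{k+1}-2u_k+u_{k-1}=2zu_k$, $u_0=0$, $u_1=1$, so they are equal. Moreover,
$$
V(y^k)=U(y^k-y^{k-1}),\quad W(y^k)=U(y^k+y^{k-1}),\quad 2T(y^k)=U(y^{k+1}-y^{k-1}).
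$$
This gives the formulas for $i=0$. The general case follows by taking $i$-th differences in $k$. The integrality statements can be read off from the formulas.

By Vandermonde's identity, $\binom{k+c}{d}-\binom{k'+c}{d}$ has valuation at least $v-\lfloor\log_2d\rfloor$ for $d\geq1$. Since $2j+1<2^{j+1}$, this proves the congruence for $U,V,W$. It also covers the coefficients of $T$ with $j\geq3$, because then $2j<2^j$. For the remaining ones we may take $g=1$, as the powers of $y$ span $R$. These coefficients are $1$, $k^2$ and $k^2(k^2-1)/6$, and $k^2\equiv k'^2\pmod{2^{v+1}}$.
\end{proof}

For $g=c_0+c_1z+c_2z^2+\cdots$ the lemma gives, modulo $z^2$,
\begin{equation}\label{low}
\begin{aligned}
T(y^kg)&\equiv c_0+\bigl(k^2c_0+(2k+1)c_1+2c_2\bigr)z,\\
U(y^kg)&\equiv kc_0+c_1+\bigl(\tfrac{k^3-k}3c_0+k(k+1)c_1+2(k+1)c_2+2c_3\bigr)z,\\
V(y^kg)&\equiv c_0+\bigl(k(k-1)c_0+2kc_1+2c_2\bigr)z,\\
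W(y^kg)&\equiv (2k-1)c_0+2c_1+\bigl(\tfrac{k(k-1)(2k-1)}3c_0+2k^2c_1+(4k+2)c_2+4c_3\bigr)z.
\end{aligned}
\end{equation}

Let $g\in\Q_2[y]$, $\alpha=\lfloor a/2\rfloor$ and $p=y^{\sigma-\alpha}g$. Then $g\Phi_{a,\sigma}(x)=(1-x)^{a-2\alpha}p(y)\Phi_{\alpha,\sigma}(x^2)$. Using $y-1/y=4x/(1-x^2)$ and $x=(y-1)/(y+1)$, we split this series into its even and odd parts:
\begin{equation}\label{dis}
g\Phi_{a,\sigma}(x)=
\begin{cases}
(Tp)(Y)\Phi_{\alpha,\sigma}(x^2)+2x(Up)(Y)\Phi_{\alpha-1,\sigma}(x^2)&\text{if $a$ is even},\\
(Vp)(Y)\Phi_{\alpha,\sigma}(x^2)+x(Wp)(Y)\Phi_{\alpha,\sigma}(x^2)&\text{if $a$ is odd}.
\end{cases}
\end{equation}

To iterate this, fix $n=\sum\eps_i2^i$ with $\eps_i\in\{0,1\}$ and put
$$
n_i=n\bmod2^i,\qquad a_i=\left\lfloor\frac{a-n_i}{2^i}\right\rfloor,\qquad\alpha_i=\left\lfloor\frac{a_i}2\right\rfloor .
$$
We say that step $i$ has \emph{type} $T,U,V,W$ when $(a_i\bmod2,\eps_i)$ is $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, respectively. We have $a_{i+1}=\alpha_i-1$ for type $U$, and $a_{i+1}=\alpha_i$ otherwise. The \emph{states} of $\Phi_{a,\sigma}$ are the polynomials defined by $g_0=1$ and
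$$
g_{i+1}=\begin{cases}2U(y^{\sigma-\alpha_i}g_i)&\text{if step $i$ has type $U$},\\
X(y^{\sigma-\alpha_i}g_i)&\text{if it has type $X\neq U$}.\end{cases}
$$
If $\Phi_{a,\sigma}=\sum_lc(l)x^l$, then \eqref{dis} and induction give
\begin{equation}\label{state}
\sum_{l=0}^\infty c(2^il+n_i)x^l=g_i\Phi_{a_i,\sigma}(x),\qquad\text{and in particular}\quad c(n_i)=g_i[0].
\end{equation}

\subsection{Comparison with the binomial series}\label{cmp}

Fix $\tau\in\Z\setminus\{0\}$ and $n\in\N$. Let $g_i$ be the states of $F^{-\tau}=\Phi_{\tau,\tau}$, and $h_i$ those of $(1-x)^\tau=\Phi_{\tau,0}$. The numbers $a_i$ and the types of the steps are the same for both series. Since $a_i$ is $\lfloor\tau/2^i\rfloor$ or $\lfloor\tau/2^i\rfloor-1$,
\begin{equation}\label{alpha}
\alpha_i=\lfloor\tau/2^{i+1}\rfloor\quad\text{whenever $a_i$ is even}.
\end{equation}
When the denominators are nonzero, we put
$$
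G_i=g_i/g_i[0],\qquad H_i=h_i/h_i[0],\qquad E_i=G_i-H_i .
$$
Note that $E_i[0]=0$. If step $i$ has type $U$, then by \eqref{low}
\begin{equation}\label{ratio}
\frac{g_{i+1}[0]}{2g_i[0]}=\tau-\alpha_i+G_i[1],\qquad\frac{h_{i+1}[0]}{2h_i[0]}=-\alpha_i+H_i[1].
\end{equation}

\begin{lem}\label{model}
If $h_i[0]\neq0$, then $H_i\in R$. If moreover step $i$ has type $U$, then $\nu(-\alpha_i+H_i[1])=\nu(\alpha_i)$.
\end{lem}

\begin{proof}
Let $\beta(N)=(-1)^N\binom\tau N$. Then
$$
\beta(N)=\prod_{j=1}^{-\tau-1}\frac{N+j}j\quad(\tau<0),\qquad
\beta(N)=\tau!\prod_{0\leq j\leq\tau,\ j\neq N}\frac1{j-N}\quad(0\leq N\leq\tau).
$$
Put $N=n_i+2^il$ and divide by $\beta(n_i)=h_i[0]$. The factors $N+j$, respectively $j-N$, that are divisible by $2^i$ contribute $(-1)^l\binom{a_i}l$ to the quotient. Each of the others contributes $(1+cl)^{\pm1}$ with some $c\in2\Z_2$ independent of $l$. Hence
\begin{equation}\label{rho}
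\beta(n_i+2^il)=\beta(n_i)(-1)^l\binom{a_i}l\rho(l),
\end{equation}
where $\rho(l)$ is a power series in $2l$ over $\Z_2$ with constant term $1$. This also holds for $\tau>0$ and $l>a_i$, when both sides vanish.

The $j$-th difference kills $l^r$ for $r<j$, so $\rho(l)=\sum_j\rho_j\binom lj$ with $\rho_j\in2^j\Z_2$. We also have
$$
\sum_l(-1)^l\binom al\binom ljx^l=\binom aj\left(-\frac z2\right)^j(1-x)^a .
$$
Now \eqref{state} gives $H_i=\sum_j\rho_j\binom{a_i}j(-z/2)^j$, so $H_i\in R$. The second claim follows from \eqref{ratio} and the case $l=1$ of \eqref{rho}.
\end{proof}

In the rest of this section $\tau$ is even and $v=\nu(\tau)$. We call step $i$ \emph{regular} if its type is not $U$ or if $\nu(\alpha_i)<v$. The point of the next result is that the precision lost at a step of type $U$ is regained before the next step of this type can occur.

\begin{prop}\label{first}
Suppose that the steps $0,\ldots,L-1$ are regular. Then
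$$
\nu(g_L[0])=\nu(h_L[0])<\infty,\qquad G_L,H_L\in R,\qquad E_L\in2^{e_L}R,
$$
where $e_L=\max\{0,v-\nu(a_L+1)\}$.
\end{prop}

\begin{proof}
The case $L=0$ is trivial. We pass from $i$ to $i+1$. Let $X$ be the type of step $i$, and put
$$
k=-\alpha_i,\qquad A=X(y^{k+\tau}G_i),\qquad B=X(y^kH_i).
$$
By Lemma \ref{ops}, $A,B\in R$ and
\begin{equation}\label{AB}
A-B=X(y^{k+\tau}E_i)+C,\qquad C=X(y^{k+\tau}H_i)-X(y^kH_i)\in2^vR .
\end{equation}
We must show that $\nu(A[0])=\nu(B[0])<\infty$ and compare $G_{i+1}=A/A[0]$ with $H_{i+1}=B/B[0]$.

If $X=T$, then $e_i=v$ and $A[0]=B[0]=1$. Hence $E_{i+1}\in2^vR$.

If $X$ is $V$ or $W$, then $e_i<v$, and $A[0],B[0]$ are units by \eqref{low}. Since $E_i[0]=0$, Lemma \ref{ops} and \eqref{low} give $X(y^{k+\tau}E_i)\in2^{e_i+1}R$. Hence $E_{i+1}\in2^{e_i+1}R$. This suffices, because $a_i+1=2(a_{i+1}+1)$.

If $X=U$, then $e_i=v$, so $A\equiv B\pmod{2^vR}$. Let $r=\nu(\alpha_i)<v$. By Lemma \ref{model}, $\nu(B[0])=r$ and $B\in2^rR$. Thus $A/2^r$ and $B/2^r$ lie in $R$, have unit constant terms, and are congruent modulo $2^{v-r}$. As $a_{i+1}+1=\alpha_i$, this is the claim.
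\end{proof}

We will need one more binary digit of $E_L[1]$.

\begin{lem}\label{second}
Suppose that the steps $0,\ldots,L-1$ are regular and not all of type $T$, and that $a_L$ is even. Consider the last of them whose type is not $T$. If its type is $U$, then $E_L[1]\equiv0\pmod{2^{v+1}}$. Otherwise $E_L[1]\equiv2^v\pmod{2^{v+1}}$.
\end{lem}

\begin{proof}
In the notation of the previous proof, for $i<L$,
\begin{equation}\label{Enew}
A[0]E_{i+1}=(A-B)-(A-B)[0]\cdot H_{i+1}.
\end{equation}
We first show that
\begin{equation}\label{aux}
\nu(a_{i+1}+1)=1\quad\Longrightarrow\quad E_{i+1}[2]\equiv0\pmod{2^v}.
\end{equation}
For $X=T$ we already know that $E_{i+1}\in2^vR$. For $X=V,W$ we have $e_i\geq v-2$, so $2^v\mid(A-B)[2]$ and $2^{v-1}\mid(A-B)[0]$. As $H_{i+1}[2]$ is even, \eqref{Enew} gives \eqref{aux}.

For $X=U$ we have $\nu(A[0])=\nu(B[0])=1$ and $2^v\mid(A-B)[0]$. Also $H_{i+1}[2]$ is even, because $4\mid B[2]$. By \eqref{AB} and \eqref{Enew} it is enough to show that $2^{v+1}\mid C[2]$. Write $y^kH_i=\sum_lp_ly^l$ with $p_l\in\Z_2$, so that $B[0]=\sum_llp_l$. Using $\nu\binom\tau d\geq v-\nu(d)$, we get
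$$
C[2]=4\sum_lp_l\sum_{d=1}^5\binom\tau d\binom{l+2}{5-d}\equiv4\binom\tau4\sum_l(l+2)p_l\equiv0\pmod{2^{v+1}}.
$$
This proves \eqref{aux}.

Now let $a_{i+1}$ be even. In the rest of the proof congruences are modulo $2^{v+1}$. By the previous proof, $A[0]$ is a unit and $A-B\in2^vR$. For $X=T$ we have $(A-B)[0]=0$, and for the other types $H_{i+1}[1]$ is even. So \eqref{Enew} gives
$$
E_{i+1}[1]\equiv X(y^{k+\tau}E_i)[1]+C[1].
$$
We evaluate the right side by \eqref{low}.

If $X=T$, then $E_i\in2^vR$ and $C[1]=2k\tau+\tau^2+2\tau H_i[1]\equiv0$. Hence $E_{i+1}[1]\equiv E_i[1]$.

If $X=U$, the first term is $\equiv0$. Both $k$ and $B[0]=k+H_i[1]$ are odd, so $C[1]\equiv\tau(k^2+1+H_i[1])\equiv0$. Hence $E_{i+1}[1]\equiv0$.

If $X=V,W$, then $k$ is even and $\nu(a_i+1)=1$. Here $i\geq1$, since $a_0$ is even. We have $E_i\in2^{v-1}R$, and $2^v\mid E_i[2]$ by \eqref{aux}. So the first term is again $\equiv0$, while $C[1]\equiv\tau$. Hence $E_{i+1}[1]\equiv2^v$.

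A step of type $T$ starts from an even $a_i$, so these three rules give the lemma.
\end{proof}

\section{The 2-adic valuation of the sequence $(t_m(n))_{n\in\N}$}\label{S3}

The valuation of $\lceil m/2^i\rceil=\lfloor(m-1)/2^i\rfloor+1$ is the number of consecutive binary ones of $m-1$ from position $i$ upwards. Thus condition \eqref{condT} below is the block condition from the introduction.

\begin{thm}\label{thmT}
Let $m\geq2$. The equality $\nu(t_m(n))=\nu\binom{n+m-1}{m-1}$ holds for all $n\in\N$ if and only if
\begin{equation}\label{condT}
\nu\left(\lceil m/2^i\rceil\right)<\nu(m)\quad\text{for all }i\geq1 .
\end{equation}
\end{thm}

\begin{proof}
We use Section \ref{cmp} with $\tau=-m$ and $v=\nu(m)$. Here $g_i[0]=t_m(n_i)$, $h_i[0]=\binom{n_i+m-1}{m-1}$ and $\lfloor\tau/2^i\rfloor=-\lceil m/2^i\rceil$.

If \eqref{condT} holds, then $m$ is even and, by \eqref{alpha}, every step is regular. Proposition \ref{first} with $2^L>n$ gives the equality.

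Next let $m$ be odd. Take $i=\nu(m-1)$ and $n=2^i$. The steps $0,\ldots,i-1$ have type $V$ and step $i$ has type $U$. So $g_i[0]=h_i[0]=1$, and $G_i[1],H_i[1]$ are even. The two numbers in \eqref{ratio} have different parity, and the equality fails at $n$.

Finally let $m$ be even and suppose that \eqref{condT} fails. Take the least $i\geq0$ with $\nu(\lceil m/2^{i+1}\rceil)\geq v$. The digit of $m-1$ at position $i$ is $0$, since otherwise $\nu(\lceil m/2^i\rceil)>v$. Hence $i\geq1$ and $\lfloor\tau/2^i\rfloor$ is odd.

We can choose $n_{i-1}$ so that $a_{i-1}$ is even. If $\lfloor\tau/2^{i-1}\rfloor$ is even, take $n_{i-1}=0$. Otherwise $i\geq2$, and $n_{i-1}=2^{i-1}-1$ gives $a_{i-1}=\lfloor\tau/2^{i-1}\rfloor-1$, because $\tau$ is even. Put $n=n_{i-1}+2^{i-1}+2^i$. Step $i-1$ has type $U$. Then $a_i=\lfloor\tau/2^i\rfloor-1$ is even, so step $i$ also has type $U$.

By the choice of $i$, the steps $0,\ldots,i-1$ are regular. Thus $\nu(g_i[0])=\nu(h_i[0])$, and $2^{v+1}\mid E_i[1]$ by Lemma \ref{second}. The difference $\tau+E_i[1]$ of the two numbers in \eqref{ratio} therefore has valuation $v$. The second of them has valuation $\nu(\alpha_i)\geq v$. Hence exactly one of them has valuation $v$, and the equality fails at $n$.
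\end{proof}

The solutions of \eqref{condT} up to $64$ are $2,4,8,12,16,20,24,32,36,40,44,48,56,64$.

\begin{cor}\label{count}
There are $\gg X/\log X$ integers $m\leq X$ such that $t_m(n)\neq0$ for all $n\in\N$.
\end{cor}

\begin{proof}
Let $L$ be large and choose $v$ with $2L\leq2^v<4L$. There are $2^{L-v-1}$ binary words of length $L$ that end in a zero followed by $v$ ones. The proportion of them containing $v$ consecutive ones elsewhere is at most $L2^{-v}\leq1/2$. So at least $2^L/(16L)$ integers $m\leq2^L$ satisfy \eqref{condT}.
\end{proof}

The next statement was proved in \cite{Sh} for $m=2^k$ and for $m=3\cdot2^k$, $k\geq1$.

\begin{cor}
If $m$ satisfies \eqref{condT}, then for each $s\geq1$ the sequence $\bigl(2^{-\nu(t_m(n))}t_m(n)\bmod2^s\bigr)_{n\in\N}$ is $2$-automatic.
\end{cor}

\begin{proof}
Put $\tilde g_i=2^{-\nu(g_i[0])}g_i\in R$. For $2^i\geq m$ we have $a_i\in\{-1,-2\}$ and $\alpha_i=-1$. The proof of Proposition \ref{first} then shows that $\tilde g_{i+1}=X(y^{1-m}\tilde g_i)$, where $X$ is the type of step $i$. Modulo $2^s$ this polynomial has degree at most $s$, by Lemma \ref{ops}. So the pairs $(a_i,\tilde g_i\bmod2^s)$ range over a finite set, and for $2^i\geq m$ each pair together with $\eps_i$ determines the next. This gives a finite automaton that reads $n$ from the least significant digit and outputs $\tilde g_i[0]\bmod2^s$.
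\end{proof}

\section{The 2-adic valuation of the sequence $(b_m(n))_{n\in\N}$}\label{S4}

\subsection{The case of even $m$}

We begin with a substitute for Hensel's lemma.

\begin{lem}\label{hensel}
Let $\sigma$ be even, $q\in R$ and $q\Phi_{-1,\sigma}=\sum_lc(l)x^l$. If $q[0]$ is odd, then every $c(l)$ is odd. If $q\equiv z\pmod{2R}$, then there is $\eta\in\Z_2$ such that $\nu(c(l))=1+\nu(l-\eta)$ for all $l\in\N$.
\end{lem}

\begin{proof}
As series in $x$, we have $z\equiv0$ and $\Phi_{-1,\sigma}\equiv1/(1-x)\pmod2$. This gives the first claim.

Let $q\equiv z\pmod{2R}$. By \eqref{dis}, the sequences $c(2l)$ and $c(2l+1)$ arise in the same way from $V(y^{\sigma+1}q)$ and $W(y^{\sigma+1}q)$. Lemma \ref{ops} and \eqref{low} give
$$
V(y^{\sigma+1}q)\equiv q[0]+2z,\qquad W(y^{\sigma+1}q)\equiv q[0]+2+2z\pmod{4R}.
$$
One of these polynomials is $2q'$ with $q'\equiv z\pmod{2R}$. The other is $2q''$ with $q''\in R$ and $q''[0]$ odd. Let the lowest digit of $\eta$ be the parity that leads to $q'$, and define the further digits by repeating the argument with $q'$. If $l$ and $\eta$ first differ at position $d$, the first claim gives $\nu(c(l))=d+1$. If they never differ, then $c(l)=0$.
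\end{proof}

Consider the pairs $(j,L)$ with $0\leq j<2^L$ and $j\leq m<j+2^L$. Each $n>m$ can be written uniquely as $n=2^{L+1}l+2^L+j$ with such a pair and $l\in\N$. Indeed, $L$ must be the largest integer with $n\bmod2^L\leq m$. The following theorem therefore covers all $n$. The \emph{length} of an integer is its number of binary digits, with $0$ having length $0$.

\begin{thm}\label{thmB}
Let $m$ be a positive even integer such that
\begin{equation}\label{condB}
\nu\left(\lfloor m/2^i\rfloor\right)<\nu(m)\quad\text{for all $i\geq1$ with }2^i\leq m .
\end{equation}
Then $\nu(b_m(n))=\nu\binom mn$ for $n\leq m$. For each pair $(j,L)$ as above there is $\eta=\eta(m,j,L)\in\Z_2$ such that, for all $l\in\N$,
$$
\nu\bigl(b_m(2^{L+1}l+2^L+j)\bigr)=\nu\binom mj+\nu(m)+
\begin{cases}1&\text{if $j$ and $m-j$ have equal length},\\2+\nu(l-\eta)&\text{otherwise}.\end{cases}
$$
For $j=0$ this formula holds for every positive even $m$, without the assumption \eqref{condB}.
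\end{thm}

\begin{proof}
We use Section \ref{cmp} with $\tau=m$ and $v=\nu(m)$. If step $i$ has type $U$ and $n_{i+1}\leq m$, then $a_i>0$, so the step is regular by \eqref{alpha} and \eqref{condB}. Proposition \ref{first} now settles the case $n\leq m$.

Let $n=2^L+j$. For the same reason the steps $0,\ldots,L-1$ are regular. If $j=0$, none of them has type $U$, so \eqref{condB} is not needed. In either case $\nu(b_m(j))=\nu\binom mj$. We have $a_L=0$, and \eqref{state} shows that $H_L=1$. So $G_L=1+E_L$ with $E_L\in2^vR$. Step $L$ has type $U$, whence
$$
\sum_{l=0}^\infty b_m(2^{L+1}l+2^L+j)x^l=2^{v+1}b_m(j)\,q\,\Phi_{-1,m},\qquad q=2^{-v}U(y^mG_L).
$$
The first two coefficients of $U(y^m)$ are $m$ and $(m^3-m)/3$. For $d\geq2$ the coefficient
$$
U(y^m)[d]=\frac{2^dm}{(2d+1)\binom{2d}d}\binom{m+d}d\binom{m-1}d
$$
is divisible by $2^{v+1}$, since $\nu\binom{2d}d=s_2(d)<d$. Also $U(y^mE_L)\equiv E_L[1]\pmod{2^{v+1}R}$. Therefore $q\in R$ and
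$$
q\equiv1+2^{-v}E_L[1]+z\pmod{2R}.
$$

For $i<L$ we have $a_i=\lfloor j/2^i\rfloor+\lfloor(m-j)/2^i\rfloor$. So step $i$ has type $T$ if the $i$-th digits of $j$ and $m-j$ are both $0$, type $U$ if both are $1$, and type $V$ or $W$ if they differ. Both numbers are less than $2^L$. Hence the last step $i<L$ not of type $T$ has type $U$ exactly when $j$ and $m-j$ have equal length. By Lemma \ref{second}, $q[0]$ is odd in that case, and $q\equiv z\pmod{2R}$ otherwise. Lemma \ref{hensel} completes the proof.
\end{proof}

Taking $j=0$ and any $L$ with $2^L>m$, we obtain \cite[Conjecture 5.3]{GMU} for even exponents.

\begin{cor}\label{unb}
For every positive even $m$ and every integer $N\geq\nu(m)+2$, the equality $\nu(b_m(n))=N$ holds on an infinite arithmetic progression of $n$.
\end{cor}

Condition \eqref{condB} says that the binary expansion of $m$ ends in a block of zeros longer than all its other blocks of zeros. As in Corollary \ref{count}, it holds for $\gg X/\log X$ integers $m\leq X$. For $m=2$, Theorem \ref{thmB} explains the pattern of the list in \cite[Theorem 5.4]{GMU}.

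\subsection{The case $m=5$}

The number $5$ is the least positive odd integer not of the form $2^k-1$.

\begin{thm}\label{five}
We have $\nu(b_5(n))\leq9$ for all $n\in\N$, with equality for $n=35$.
\end{thm}

\begin{proof}
The values for $n\leq5$ are $1,5,20,60,165,401$. For $n>5$ we have $a_i=-1$ for all large $i$. Put $s=z/2=x/(1-x)$. By Lemma \ref{ops}, the maps $g\mapsto X(y^kg)$ with $X=T,2U,V,W$ preserve $\Z[s]$. Call a state $g_i$ of $\Phi_{5,5}$ \emph{final of order $c$} if $a_i=-1$ and $g_i\equiv2^c\pmod{2^{c+1}\Z[s]}$. All coefficients of $\Phi_{-1,5}$ are odd, so in that case $\nu(b_5(n))=c$.

We show that every infinite sequence of steps that starts at $a_0=5$ and reaches $a_i=-1$ contains a final state of order at most $9$. The substitution $y\mapsto-y$ sends $s$ to $-1-s$ and preserves finality. Up to sign it commutes with the steps of types $T,U$ and interchanges those of types $V,W$. So we may assume that step $0$ has type $W$. Then $g_1=5+10z+4z^2$ and $a_1=2$.

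Suppose that step $1$ has type $T$. Then $g_2=5+178z+\cdots$ with $g_2[2]$ even, and $a_2=1$. By \eqref{low}, $g_3[0]$ is odd and $4\mid g_3[1]$. Now $a_3=0$. Each further step of type $T$ preserves $g_i[0]$ and replaces $g_i[1]$ by $g_i[0]-g_i[1]$ modulo $4$. So when the step of type $U$ occurs, $U(y^5g_i)[0]=5g_i[0]+g_i[1]$ is not divisible by $4$. As $U(y^5g_i)\in\Z[4s]$, we reach a final state of order $1$ or $2$.

Suppose that step $1$ has type $U$. Then $a_2=0$ and $g_2=4g$, where
$$
g=15+340s+2080s^2+5088s^3+5376s^4+2048s^5 .
$$
There follow $r\geq0$ steps of type $T$, one of type $U$, and then steps of types $V,W$. We omit the factor $4$, compute modulo $256\Z[s]$, and write $(c_0,c_1,\ldots)$ for $\sum c_is^i$. If $p=(c_0,c_1,c_2,c_3)$ with $8\mid c_3$, then Lemma \ref{ops} gives
\begin{align*}
T(y^5p)&\equiv(c_0,\ 50c_0+11c_1+c_2,\ 400c_0+220c_1+72c_2+13c_3,\\
&\qquad\qquad 1120c_0+1232c_1+840c_2+364c_3),\\
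2U(y^5p)&\equiv(10c_0+c_1,\ 160c_0+60c_1+12c_2+c_3,\ 672c_0+560c_1+280c_2+84c_3).
\end{align*}
The steps of type $T$ act on $g$ as follows:
$$
(15,84,32,224)\to(15,170,0,96)\to(15,60,104,64)\to(15,234,128,160)\leftrightarrow(15,124,168,64).
$$
For even $r$ the step of type $U$ yields a polynomial $\equiv2\pmod4$, that is, a final state of order $3$. For $r=1$ it yields $(64,152,192)$, and for odd $r\geq3$ it yields $(128,216,192)$.

If $p=(c_0,c_1,c_2)$ with $64\mid c_0$, $8\mid c_1$ and $64\mid c_2$, then
$$
V(y^6p)\equiv(c_0,\ 12c_1+c_2,\ 24c_1),\qquad W(y^6p)\equiv(11c_0+c_1,\ 72c_1+13c_2,\ 72c_1).
$$
The next steps therefore give
$$
\begin{array}{l|l|l}
\text{steps}&r=1&r=3,5,\ldots\\\hline
W&(88,128,192)&(88,128,192)\\
V&(64,224,64)&(128,224,64)\\
V,W&(160,64,0)&(96,64,0)\\
V,V&(64,192,0)&(128,192,0)\\
V,V,W&(128,0,0)&(64,0,0)\\
V,V,V&(64,0,0)&(128,0,0)
\end{array}
$$
Rows $1$, $3$, $5$ and $6$ cover all continuations. With the factor $4$ restored, they are final states of orders $5$, $7$, $8$ or $9$. The number $n=35$ corresponds to $r=3$ and the last row.
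\end{proof}

\subsection{The case $m=3\cdot2^k-1$}

For $d\in\Z$ define $D_d(n)$ by
$$
\sum_{n=0}^\infty D_d(n)x^n=(1-x)^dF(x)=\Phi_{d-1,-1}(x),
$$
and put $D_d(n)=t_n=0$ for $n<0$. We have $D_d(n)\equiv\binom{d-1}n\pmod2$. Since $P\equiv1\pmod2$ implies $P^{2^k}\equiv1\pmod{2^{k+1}}$,
\begin{equation}\label{near}
F(x)^{1-d}=(1-x)^dF(x)P(x)^d\equiv\sum_{n=0}^\infty D_d(n)x^n\pmod{2^{k+1}}\qquad\text{if }2^k\mid d .
\end{equation}

\begin{lem}\label{scale}
Let $d\in\Z$, $e\geq1$ and $0\leq j<2^e$. There are integers $r_i$, with $r_0$ odd, such that
\begin{equation}\label{sum}
D_{2^ed}(2^eN+j)=\sum_{i\geq0}4^ir_iD_{d-i}(N-i)\quad\text{for all }N\in\N .
\end{equation}
If $d=3$, then $r_1$ is even. If $d\in\{24,-8\}$, then $\nu(4^ir_i)=0,4,5,7,8$ for $i=0,1,2,3,4$, respectively.
\end{lem}

\begin{proof}
Consider the states of $\Phi_{2^ed-1,-1}$ for $n=j$. We have $a_i=2^{e-i}d-1$ for $i\leq e$. Each step $i<e$ has type $V$ or $W$, with exponent $\sigma-\alpha_i=-2^{e-i-1}d$. Hence $g_e=\sum r_i(2z)^i$ with $r_i\in\Z$ and $r_0$ odd. As $2z=4x/(1-x)$, formula \eqref{state} gives \eqref{sum}. For $d=3$, formula \eqref{low} with $k=-3$ and $g_{e-1}\in\Z[2z]$ gives $4\mid g_e[1]$.

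Let $d\in\{24,-8\}$. All exponents but the last are divisible by $16$, and $V(1)=1$, $W(1)=-1$. So $g_{e-1}\equiv\pm1\pmod{16R}$ by Lemma \ref{ops}. Hence $g_e$ is congruent to $\pm V(y^{-d})$ or $\pm W(y^{-d})$ modulo $16\Z_2[2z]$. The coefficient of $(2z)^i$ in $V(y^{-d})$ is $\binom{i-1-d}{2i}$. In $W(y^{-d})$ it is the same number multiplied by the unit $-(2d+1)/(2i+1)$. For $i\leq4$ these binomial coefficients are $1,300,14950,296010,3108105$ if $d=24$, and $1,28,126,210,165$ if $d=-8$. In both cases their valuations are $0,2,1,1,0$.
\end{proof}

\begin{thm}\label{family}
Let $k\geq10$, $m=3\cdot2^k-1$, $M\in\N$ and $0\leq j<2^k$. If the number $D_3(M)=t_M-3t_{M-1}+3t_{M-2}-t_{M-3}$ is nonzero, then
$$
\nu(b_m(2^kM+j))=\nu(D_3(M))\leq3 .
$$
If $D_3(M)=0$, then
$$
\nu(b_m(2^kM+j))=\begin{cases}
5&\text{if }\lfloor j/2^{k-3}\rfloor\in\{0,1,6,7\},\\
8&\text{if }\lfloor j/2^{k-3}\rfloor\in\{2,5\},\\
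10&\text{if }\lfloor j/2^{k-3}\rfloor\in\{3,4\}.
\end{cases}
$$
In particular, $\max_n\nu(b_m(n))=10$.
\end{thm}

\begin{proof}
By \eqref{near}, $b_m(n)\equiv D(n)\pmod{2^{11}}$, where $D=D_{3\cdot2^k}$. So it suffices to prove the formulas for $D$.

Lemma \ref{scale} with $d=3$ and $e=k$ gives $D(2^kM+j)\equiv r_0D_3(M)\pmod8$. This settles $M=0,1,2$, where $D_3(M)=1,-4,5$. For $M\geq3$ the number $D_2(M-1)$ is even, so the congruence holds modulo $16$. Since $|D_3(M)|\leq8$, the first formula follows.

Let $D_3(M)=0$. Then $t_M=t_{M-3}$ and $t_{M-1}=t_{M-2}$. These four terms are not all equal, so $(t_{M-3},\ldots,t_M)=\pm(t_0,\ldots,t_3)$. The number $D(n)$ is the difference of order $3\cdot2^k$ of the terms $t_{n-3\cdot2^k},\ldots,t_n$. The identities $t_{2^kM+j}=t_Mt_j$ and $t_{2^{k+2}-1-l}=(-1)^kt_l$ now show that
$$
D(2^kM+j)=\pm D(3\cdot2^k+j)=\pm D\bigl(3\cdot2^k+(2^k-1-j)\bigr).
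$$
So we may assume that $M=3$ and $j<2^{k-1}$.

We apply \eqref{sum} with $d=24$, $e=k-3$ and $N=24+\lfloor j/2^{k-3}\rfloor$. Direct evaluation of $D_d(n)=\sum_l(-1)^l\binom dlt_{n-l}$ gives the following values of $D_{24-i}(N-i)$:
$$
\begin{array}{c|rrrrr}
N&i=0&i=1&i=2&i=3&i=4\\\hline
24&2^5\cdot121223&-2^6\cdot37145&2^6\cdot20415&-2^3\cdot81601&2^2\cdot74215\\
25&-2^5\cdot49463&2^5\cdot46933&-2^7\cdot8365&2^3\cdot81719&-2^2\cdot88987\\
26&-2^8\cdot4501&-2^6\cdot1265&2^5\cdot13473&-2^3\cdot52121&2^2\cdot74451\\
27&2^{10}\cdot2929&-2^6\cdot19269&2^5\cdot10943&2^3\cdot1771&-2^2\cdot29791
\end{array}
$$
The terms of \eqref{sum} with $i\geq5$ are divisible by $2^{11}$, because $D_{19}(N-5)$ is even. For $N=24,25,26$ the term with $i=0$ has valuation $5,5,8$, respectively, and all other terms are divisible by $2^9$. For $N=27$ each of the first five terms has valuation exactly $10$, and hence so has their sum.
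\end{proof}

\section{Remarks and open questions}\label{S5}

The general part of \cite[Conjecture 5.2]{GMU} asserts, among other things, that for $k\geq2$ and $0\leq j<2^k$ the number $\nu(t_{2^k+1}(2^kn+j))$ does not depend on $j$. This is true for $k=2,3$ by \cite{SW}. Lemma \ref{scale} shows that it fails for all large $k$.

\begin{thm}
For $k\geq10$ we have $\nu(t_{2^k+1}(3\cdot2^k))\geq11$ and $\nu(t_{2^k+1}(3\cdot2^k+2^{k-3}))=10$.
\end{thm}

\begin{proof}
By \eqref{near}, $t_{2^k+1}(n)\equiv D_{-2^k}(n)\pmod{2^{11}}$. We use \eqref{sum} with $d=-8$, $e=k-3$, $j=0$ and $N=24,25$. The numbers $D_{-8-i}(N-i)$ are iterated partial sums of $(t_n)$, with the values
$$
\begin{array}{c|rrrrr}
N&i=0&i=1&i=2&i=3&i=4\\\hline
24&2^{12}\cdot23&2^{11}\cdot227&2^6\cdot27385&2^6\cdot82643&2^5\cdot410761\\
25&2^{10}\cdot105&2^{11}\cdot273&2^6\cdot34649&2^8\cdot27507&2^5\cdot576047
\end{array}
$$
Moreover, $D_{-13}(N-5)\equiv\binom{N+8}{13}\equiv0\pmod2$. So all terms with $i\geq1$ are divisible by $2^{11}$, and the first column gives the result.
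\end{proof}

We have not found all $m$ for which $\nu(b_m(n))$ is bounded. By Corollary \ref{unb} such an $m$ is odd, and we know no odd $m$ for which the valuation is unbounded. Our proofs for odd $m$ end in explicit computations, and we see no way to make them uniform in $m$.

\begin{ques}
Is the sequence $(\nu(b_m(n)))_{n\in\N}$ bounded for every odd $m$?
\end{ques}

The conjecture from \cite[Section 3.3]{GMU} that $t_m(n)\neq0$ for all $m\geq4$ also remains open. Theorem \ref{thmT} gives exactly the exponents for which it follows from \eqref{bin}.

Finally, the proof of Lemma \ref{hensel} computes the constants in Theorem \ref{thmB} digit by digit, but gives no closed form for them.

\begin{ques}
Are the numbers $\eta(m,0,L)$ irrational?
\end{ques}

\end{document}
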